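\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\av}{\frac1n\sum_{i=1}^n}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\sc Functional large deviations and Bahadur efficiency\\[0.25cm]
of kernel estimators of the multivariate regression}

\vspace{1cm}

{\bf Abstract:}\ \parbox[t]{10cm}{\small
We identify the best large deviations rate that a consistent estimator of a multivariate regression function can have. No assumption is made on the design or on the smoothness of the regression. A local average attains this rate if and only if all observations have asymptotically the same influence. The Nadaraya-Watson estimator attains it for every rectifiable design, in particular for every design with a density. With the Gaussian kernel, it does so exactly when the blow-ups of the design are asymptotically uniformly distributed measures, which excludes regular fractals of non-integer dimension. Among rectifiable designs, the semi-recursive estimator is efficient only for the absolutely continuous ones. We also give, for every design, the exact moderate deviations exponent of the integrated error.}
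\end{center}

\vspace{0.8cm}
\noindent{\bf AMS Subj. Classification:} 62G08, 60F10, 62G20, 28A75\\
\noindent{\bf Key words and phrases:} Bahadur efficiency; Nadaraya-Watson estimator; Semi-recursive estimator; Large and moderate deviations; Tangent measures

\section{Introduction}

Consider independent copies $(X_1,Y_1),\ldots,(X_n,Y_n)$ of a pair $(X,Y)$ with law $P$ on $\R^d\times\R^q$. Write $\mu$ for the law of $X$ (the design), $P_x$ for the law of $Y$ given $X=x$, and $r(x)=\E(Y|X=x)$. The design is arbitrary and $r$ need not be continuous. We determine how fast the probability of a given error on the whole function $r$ can decrease with $n$, and when kernel estimators achieve this decrease.

Recall that random elements $T_n$ of a metric space satisfy a large deviations principle (LDP) with speed $n$ and lower semicontinuous rate function $J$ when
\begin{align}
\liminf_{n\to\infty}\frac1n\log\PP[T_n\in U]&\geq-\inf_UJ&&\text{for all open }U,\label{lower}\\
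\limsup_{n\to\infty}\frac1n\log\PP[T_n\in F]&\leq-\inf_FJ&&\text{for all closed }F.\label{upper}
\end{align}
Moderate deviations concern errors which tend to zero, but more slowly than the typical error.

Given a kernel $K$ and bandwidths $(h_n)$, the Nadaraya-Watson estimator and the semi-recursive estimator are
\[
r_n(x)=\frac{\sum_{i=1}^nY_iK\big(\frac{x-X_i}{h_n}\big)}{\sum_{i=1}^nK\big(\frac{x-X_i}{h_n}\big)},
\qquad
\tilde r_n(x)=\frac{\sum_{i=1}^nY_ih_i^{-d}K\big(\frac{x-X_i}{h_i}\big)}{\sum_{i=1}^nh_i^{-d}K\big(\frac{x-X_i}{h_i}\big)}.
\]
At a fixed point, large deviations occur with speed $nh_n^d$. They were obtained for $r_n$ by Louani \cite{L99} and Joutard \cite{Jo} in the univariate case, and for both estimators by Mokkadem, Pelletier and Thiam \cite{MPT} in all dimensions. The last authors compared the two moderate deviations rates and found that of $\tilde r_n(x)$ to be larger. Slaoui \cite{Sl} pursued such comparisons, and Louani and Ould Maouloud \cite{LO07,LO11} treated kernel processes indexed by functions, and functional covariates. Comparisons of this kind lead to the question of which estimator is the most concentrated of all. At a fixed point, the speed itself depends on the bandwidth. We therefore consider the integrated error, for which the speed is $n$ whatever the bandwidth.

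For density estimation, the deviations of the $L^1$ error are well understood; see Louani \cite{L00}, Beirlant et al.\ \cite{BDGV} and Gao \cite{Gao}. The kernel density estimator is known to be efficient in the sense of Bahadur (Lei, Wu and Xie \cite{LWX}, Lei \cite{Lei}). For regression, distribution-free consistency goes back to Stone \cite{St} and Devroye and Wagner \cite{DW}. For bounded $Y$, Devroye and Krzy\.zak \cite{DK} bounded the probability that the $L^1(\mu)$ error of $r_n$ exceeds $\varepsilon$ by $\exp(-cn\varepsilon^2/\rho^2)$, where $\rho$ is a covering constant depending on $K$ and $d$. More recently, Ben-Hamou and Guyader \cite{BG} found the optimal order of deviation bounds under heavy-tailed noise, and Schafgans and Zinde-Walsh \cite{SZ} proved pointwise asymptotic normality for singular designs. To our knowledge, neither the exact exponent of the integrated error nor its optimality has been obtained before.

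Our first aim is to find the optimal rate. Let $\Lambda_x^*$ be the Cram\'er transform of $P_x$ and, for a function $s$, set
\begin{equation}\label{J}
J(s)=-\log\int e^{-\Lambda_x^*(s(x))}\mu(dx).
\end{equation}
In the topology of convergence in $\mu$-measure, every consistent estimator satisfies the lower bound \eqref{lower} with this $J$. We prove that a local average also satisfies the upper bound \eqref{upper} \emph{if and only if} the influence of an observation, that is, its normalized weight integrated over all points of estimation, tends to one. Stone's condition for consistency asks, in substance, that this influence be bounded. For every design, the second moment of the influence gives the exact moderate deviations exponent and the exact local Bahadur efficiency.

Our second aim is to decide when kernel estimators meet this condition. The answer depends only on the geometry of the design at small scales.
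\begin{itemize}
\item If $\mu$ is rectifiable (for instance absolutely continuous, discrete, given by a density on a submanifold, or a mixture of these), then $r_n$ is efficient as soon as $h_n\to0$ and $nh_n^d\to\infty$.
\item With the Gaussian kernel and $h_{n+1}\sim h_n$, the estimator $r_n$ is efficient if and only if the blow-ups of $\mu$ are asymptotically uniformly distributed measures. For a design of regular growth, efficiency thus forces the dimension to be an integer. This is a statistical counterpart of Marstrand's density theorem \cite{Ma}.
\item For a rectifiable design of dimension $m$ and $h_n=h_1n^{-a}$, the local efficiency of $\tilde r_n$ is $(1+2\gamma)/(1+\gamma)^2$, where $\gamma=a(d-m)$. The pointwise advantage found in \cite{MPT} therefore disappears for the integrated error when $m=d$, and $\tilde r_n$ is strictly worse than $r_n$ when $m<d$.
\end{itemize}

The lower bound uses Bahadur's change of measure \cite{Ba,BZG}. For the upper bounds, we condition the sample on the rare event, as in Csisz\'ar \cite{Cs}, and decompose the entropy along the observations, as in Dupuis and Ellis \cite{DE}. We then linearize the ratio as in \cite{L99}, but with a multiplier that depends on both $x$ and the sample. What makes this possible is a martingale estimate (Lemma \ref{mart}) valid under any law of the sample with finite entropy.

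Section 2 contains the statements and Section 3 the proofs.

\section{Assumptions and Main Results}

The following notation is used throughout.
\begin{itemize}
\item $|\cdot|$ is the Euclidean norm, $B(x,t)$ the closed ball, $\|\cdot\|_1$ the norm of $L^1(\mu)$, and $H(\cdot|\cdot)$ the relative entropy.
\item $\Lambda_x(\theta)=\log\int e^{\langle\theta,y\rangle}P_x(dy)$ and $\Lambda_x^*(y)=\sup_\theta\{\langle\theta,y\rangle-\Lambda_x(\theta)\}$.
\item $\lambda(x)$ is the largest eigenvalue of the covariance matrix $\Sigma_x$ of $P_x$, and $\sigma^2=\int\lambda\,d\mu$.
\item $\CC\subset\R^q$ is a closed convex set with nonempty interior in which $Y$ takes its values. $\Sp$ is the space of measurable maps $s:\R^d\to\CC$, modulo $\mu$-null sets, with the distance
\[
\Delta(s,s')=\int\big(|s-s'|\wedge1\big)\,d\mu .
\]
This is the $L^1(\mu)$ distance when $\CC$ has diameter at most one.
\item $c$ is a positive constant whose value may change from line to line.
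\end{itemize}

\subsection{A lower bound for all consistent estimators}

Our assumptions bear only on the conditional laws.
\begin{description}
\item (A1) For every $t>0$, $\sup_x\int e^{t|y|}P_x(dy)<\infty$.
\item (A2) For $\mu$-almost every $x$, the closed convex hull of the support of $P_x$ is $\CC$, and $e^{-\Lambda_x^*}$ is continuous on $\CC$.
\end{description}

\paragraph{Comments}
\begin{itemize}
\item Under (A1), $r$ and $\lambda$ are bounded. So are $\Lambda_x$ and its derivatives on bounded sets, uniformly in $x$.
\item The continuity in (A2) follows from the support condition when $q=1$, or when $P_x$ has finite support, by convexity and lower semicontinuity of $\Lambda_x^*$. It also follows when $P_x$ has a density, since $\Lambda_x^*$ is then infinite on the boundary of $\CC$.
\item Under (A2), $J:\Sp\to[0,\infty]$ is continuous, by dominated convergence. Its level sets are in general not compact.
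\end{itemize}

\paragraph{Example 1: Gaussian noise.} Let $P_x=\mathcal N(r(x),\Sigma_x)$, with $r$ and $\Sigma_x$ bounded and $\Sigma_x$ invertible. Then (A1) and (A2) hold with $\CC=\R^q$, and
\[
J(s)=-\log\int\exp\Big(-\tfrac12(s(x)-r(x))^T\Sigma_x^{-1}(s(x)-r(x))\Big)\mu(dx).
\]

\paragraph{Example 2: Classification.} If $Y\in\{0,1\}$ and $0<r<1$, both assumptions hold with $\CC=[0,1]$, and $e^{-\Lambda_x^*(y)}=(r(x)/y)^y\big((1-r(x))/(1-y)\big)^{1-y}$.

\bigskip

Let $\mathcal Q$ be the set of laws $Q$, equivalent to $P$, such that $|\log(dQ/dP)(x,y)|\leq c(1+|y|)$ for some $c$. Denote by $r_Q$ the regression function of $Q$. An $\Sp$-valued estimator $(T_n)$ is called \emph{consistent} if, for each $Q\in\mathcal Q$, $\Delta(T_n,r_Q)\to0$ in probability when the sample is drawn from $Q$. Every universally consistent $\Sp$-valued estimator has this property.

\begin{theo}\label{thlow}{\bf (Bahadur bound for the regression function)}\\
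Under (A1) and (A2), every consistent estimator satisfies \eqref{lower} in $\Sp$, with $J$ given by \eqref{J}.
\end{theo}

Accordingly, a consistent estimator is called \emph{efficient} if it satisfies the LDP in $\Sp$ with speed $n$ and rate function $J$.

\subsection{Large and moderate deviations for local averages}

Let $k_{n,i}:\R^d\times\R^d\to[0,\infty)$, $1\leq i\leq n$, be nonrandom measurable functions, and set
\[
\hat r_n(x)=\frac{\sum_{i=1}^nY_i\,k_{n,i}(x,X_i)}{\sum_{i=1}^nk_{n,i}(x,X_i)}.
\]
When the denominator vanishes, $\hat r_n(x)$ is a fixed point of $\CC$. We suppose that $D_n(x)=\av\int k_{n,i}(x,x')\mu(dx')$ is positive and finite $\mu$-almost everywhere, and define
\[
W_{n,i}(x,x')=\frac{k_{n,i}(x,x')}{D_n(x)},\qquad w_{n,i}(x')=\int W_{n,i}(x,x')\mu(dx).
\]
We call $w_{n,i}(x')$ the \emph{influence} of the $i$th observation when it falls at $x'$. Let $\pi_n$ be the probability measure $n^{-1}W_{n,i}(x,x')\mu(dx)\mu(dx')$ on triples $(i,x,x')$. The next three assumptions are population versions of the conditions of Stone \cite{St}.
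\begin{description}
\item (W1) There is $\rho<\infty$ such that $w_{n,i}\leq\rho$ for all $n$ and $i$.
\item (W2) For every $\delta>0$, $\pi_n(|x-x'|>\delta)\to0$.
\item (W3) There are measurable $\tau_n:\R^d\to(0,1]$ such that $\kappa_n=\int\tau_n\,d\mu\to0$, and $W_{n,i}(x,\cdot)\leq n\tau_n(x)^2$ for all $i$ whenever $\tau_n(x)<1$.
\end{description}
Efficiency is decided by the following balance condition.
\begin{description}
\item (B) $\displaystyle\beta_n=\av\|w_{n,i}-1\|_1\to0$.
\end{description}

\begin{theo}\label{thldp}{\bf (Functional LDP and characterization of efficiency)}\\
Let (A1), (A2) and (W1)--(W3) hold. Then $(\hat r_n)$ is consistent. It satisfies the LDP in $\Sp$ with speed $n$ and rate function $J$ if and only if (B) holds. In that case, \eqref{upper} holds for every Borel set $F$.
\end{theo}

To measure the loss when (B) fails, we introduce a variance and a bias:
\[
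V_n=\av\int\lambda\,w_{n,i}^2\,d\mu,\qquad
b_n=\Big\|\av\int W_{n,i}(\cdot,x')r(x')\mu(dx')-r\Big\|_1 .
\]
Lemma \ref{local} below shows that $b_n\to0$. We also set $I(\varepsilon)=\inf\{J(s):\Delta(s,r)\geq\varepsilon\}$.

\begin{theo}\label{thmdp}{\bf (Moderate deviations and local efficiency)}\\
Let (A1) and (W1)--(W3) hold, with $\sigma^2>0$.
\begin{description}
\item (i) If $\varepsilon_n\to0$ and $\kappa_n+b_n=o(\varepsilon_n)$, then
\[
\lim_{n\to\infty}\frac{V_n}{n\varepsilon_n^2}\log\PP[\Delta(\hat r_n,r)>\varepsilon_n]=-\frac12 .
\]
\item (ii) We have
\[
\lim_{\varepsilon\to0}\ \limsup_{n\to\infty}\frac1{n\varepsilon^2}\log\PP[\Delta(\hat r_n,r)>\varepsilon]=-\frac1{2\limsup V_n},
\]
and the same holds with $\liminf$ in both places.
\item (iii) If (A2) also holds, then $I(\varepsilon)\sim\varepsilon^2/(2\sigma^2)$ as $\varepsilon\to0$. The local Bahadur efficiency
\[
\mathrm{eff}(\hat r_n)=\frac{\sigma^2}{\limsup V_n}
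\]
lies in $[1/\rho,1]$, and equals $1$ if and only if (B) holds.
\end{description}
\end{theo}

Thus, without (B), the estimator is already inefficient for the events $\{\Delta(\hat r_n,r)\geq\varepsilon\}$, for every small $\varepsilon$.

\begin{cor}\label{class}{\bf (Excess risk in classification)}\\
Let $Y\in\{0,1\}$, and let (W1)--(W3) and (B) hold. Let $L_n$ be the error probability, given the sample, of the rule $\1\{\hat r_n(x)>1/2\}$, and let $L^*$ be the Bayes risk. For $0<\varepsilon<1$,
\[
\limsup_{n\to\infty}\frac1n\log\PP[L_n-L^*\geq\varepsilon]\leq\frac12\log(1-\varepsilon^2).
\]
Whatever the design, no smaller bound holds for all $r$, even if $\hat r_n$ is replaced by another universally consistent estimator.
\end{cor}

The classical bound for kernel rules \cite[Theorem 10.1]{DGL} has an exponent of order $\varepsilon^2/\rho^2$. The one above involves neither the dimension nor the kernel.

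\subsection{Efficiency of the Nadaraya-Watson and semi-recursive estimators}

We make the following assumptions in this subsection.
\begin{description}
\item (K) $K(z)=k(|z|)$, where $k\geq0$ is nonincreasing and continuous at $0$, $k(0)>0$, and $k(t)=O(t^{-d-1})$ as $t\to\infty$.
\item (H) $h_n\to0$ and $nh_n^d\to\infty$. For the semi-recursive estimator, $h_n=h_1n^{-a}$ with $0<a<1/d$.
\end{description}
We also consider the regressogram. For it, $k_{n,i}(x,x')$ is the indicator that $x$ and $x'$ lie in the same cell of a cubic grid of side $h_n$.

\begin{prop}\label{propW}
For every design, $r_n$, $\tilde r_n$ and the regressogram satisfy (W1)--(W3), with $\kappa_n=O((nh_n^d)^{-1/2})$ if $\mu$ has compact support. The regressogram always satisfies (B).
\end{prop}

\paragraph{Comments}
\begin{description}
\item 1) The bound of Theorem \ref{thlow} is therefore attained for every design, by the regressogram.
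\item 2) If $r$ is Lipschitz and $K$ and $\mu$ have compact supports, Theorem \ref{thmdp} (i) applies to $r_n$ as soon as $h_n+(nh_n^d)^{-1/2}\ll\varepsilon_n\ll1$.
\item 3) Signed kernels, and data-dependent weights such as those of nearest neighbour estimators, are not covered.
\end{description}

We call $\mu$ \emph{rectifiable} if $\mu=\sum_{m=0}^d\mu_m$, where $\mu_m$ is absolutely continuous with respect to the Hausdorff measure $\mathcal H^m$ and is carried by countably many $m$-dimensional $C^1$ submanifolds (points if $m=0$). The $\mu_m$ are mutually singular, so the dimension $m(x)$ is defined $\mu$-almost everywhere.

\begin{theo}\label{threct}{\bf (Rectifiable designs)}\\
Let (A1), (A2), (K) and (H) hold, and let $\mu$ be rectifiable.
\begin{description}
\item (i) The Nadaraya-Watson estimator is efficient.
\item (ii) For the semi-recursive estimator, with $\gamma(x)=a(d-m(x))$,
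\[
\lim_{n\to\infty}V_n=\int\lambda(x)\frac{(1+\gamma(x))^2}{1+2\gamma(x)}\mu(dx).
\]
This estimator is efficient if and only if $\mu$ is absolutely continuous.
\end{description}
\end{theo}

For the Gaussian kernel we can treat all designs. Set
\[
S_h(x)=\int K\Big(\frac{x-x'}h\Big)\mu(dx'),\qquad\nu_{x,h}(A)=\frac{\mu(x+hA)}{S_h(x)}.
\]
A \emph{tangent limit} of $\mu$ is a limit in distribution, for the vague topology, of the random measures $\nu_{X,h}$ along a sequence $h\to0$. A nonzero Radon measure $\nu$ is \emph{uniformly distributed} if $\nu(B(z,t))=\nu(B(0,t))$ for all $t>0$ and all $z$ in its support. This is the notion studied by Kirchheim and Preiss \cite{KP}, with the origin placed in the support. The uniform measures on subspaces, on lattices and on spheres through the origin are examples.

\begin{theo}\label{thgauss}{\bf (Geometric characterization for the Gaussian kernel)}\\
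Let (A1), (A2) and (H) hold, with $K(z)=e^{-|z|^2/2}$ and $h_{n+1}/h_n\to1$.
\begin{description}
\item (i) The Nadaraya-Watson estimator is efficient if and only if every tangent limit of $\mu$ is almost surely uniformly distributed.
\item (ii) It is not efficient if, for some non-integer $\alpha>0$ and for all $x$ in a set of positive $\mu$-measure,
\[
0<\liminf_{t\to0}t^{-\alpha}\mu(B(x,t))\leq\limsup_{t\to0}t^{-\alpha}\mu(B(x,t))<\infty .
\]
\end{description}
\end{theo}

Part (ii) applies, for instance, to the uniform law on the middle-thirds Cantor set. The next example shows that the loss can be large, so that the exponent of Devroye and Krzy\.zak \cite{DK} cannot be made independent of $d$ for general designs.

\paragraph{Example 3: An exponentially small efficiency.} Take $K=\1_{B(0,1)}$ and $\lambda$ constant. Let $e_0=0$, and let $e_1,\ldots,e_N$ have norm $0.9$ and mutual distances larger than $1$. Choosing the directions at random shows that $N\geq e^{cd}$ is possible for large $d$. Let $X=\sum_jh_{n_j}U_j$, where the $U_j$ are independent and uniform on $\{e_0,\ldots,e_N\}$ and the ratios $h_{n_{j+1}}/h_{n_j}$ are small enough. Two points of the support are then within distance $h_{n_j}$ exactly when their first $j-1$ digits agree and their $j$th digits are equal or include $e_0$. The influence at time $n_j$ therefore exceeds $N/2$ on $\{U_j=e_0\}$, an event of probability $1/(N+1)$. Hence $\mathrm{eff}(r_n)\leq8/N$.

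\section{Proofs}

We write $W_i$ and $w_i$ for $W_{n,i}$ and $w_{n,i}$. We begin by stating four lemmas. The first three assume (A1) and (W1)--(W3).

\begin{lem}\label{local}{\bf (Locality)}\\
If $f$ is a bounded measurable map from $\R^d$ to a separable Banach space, then $\int\|f(x)-f(x')\|\,d\pi_n\to0$.
\end{lem}

Set $\mathbf y=(y,1)\in\R^{q+1}$, $\mathbf Y_i=(Y_i,1)$ and $\varphi(t)=t\log t-t+1$. Let $\QQ$ be any law of the sample such that $H_n=n^{-1}H(\QQ|P^{\otimes n})$ is finite. Let $Q_i=p_iP$ be the conditional law of $(X_i,Y_i)$, under $\QQ$, given the preceding observations. The chain rule for entropy reads
\[
H_n=\av\E_\QQ H(Q_i|P)=\av\E_\QQ\int\varphi(p_i)\,dP .
\]
Define
\[
\hat Z(x)=\av W_i(x,X_i)\mathbf Y_i,\qquad\bar Z(x)=\av\int W_i(x,x')\,\mathbf y\;Q_i(dx',dy),
\]
and let $\hat g$ and $\bar g$ be their last coordinates. Note that $\hat Z=\hat g\cdot(\hat r_n,1)$, even where $\hat g=0$.

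\begin{lem}\label{mart}{\bf (Martingale estimate under an arbitrary law)}\\
For each $L\geq1$ there is a constant $c_L$, independent of $n$ and $\QQ$, such that
\[
\E_\QQ\|\hat Z-\bar Z\|_1\leq c_L\kappa_n+\rho H_n/L .
\]
\end{lem}

For $M>0$, we approximate $e^{-\Lambda^*_x}$ and $e^{-J}$ by
\[
\ell_M(x,y)=\max\Big\{e^{-M},\ \min_{|\theta|\leq M}e^{\Lambda_x(\theta)-\langle\theta,y\rangle}\Big\},\qquad
G_M(s)=\int\ell_M(x,s(x))\mu(dx).
\]

\begin{lem}\label{key}{\bf (Upper bound for the truncated rate)}\\
Under (B), for all $M>0$ and $u>0$,
\[
\limsup_{n\to\infty}\frac1n\log\PP[G_M(\hat r_n)\leq u]\leq\log u .
\]
\end{lem}

The last lemma is a form of the covering lemma of \cite{DW,DK}.

\begin{lem}\label{cover}{\bf (Covering)}\\
Let $G:[0,\infty)\to[0,\infty)$ be nonincreasing and let $t_0>0$. For all $x'\in\R^d$ and $h>0$,
\[
\int\frac{G(|x-x'|/h)}{\mu(B(x,t_0h))}\mu(dx)\leq\Big(\frac{\sqrt d}{t_0}\Big)^d\int_{\R^d}G\big((|z|-t_0)_+\big)dz .
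\]
\end{lem}

We shall use three standard facts. The first is Young's inequality, $tv\leq\varphi(t)+e^v-1$ for $t\geq0$ and $v\in\R$. The second is that $nH_n=-\log\PP[A]$ when $\QQ=\PP[\,\cdot\,|A]$. The third is that, for any $\QQ$ and any event $A$,
\begin{equation}\label{change}
-\QQ[A]\log\PP[A]\leq nH_n+\log2 .
\end{equation}

The lemmas are proved in Section 3.1 and Theorem \ref{thlow} in Section 3.2. Section 3.3 contains the direct part of Theorem \ref{thldp} and Corollary \ref{class}. Section 3.4 contains Theorem \ref{thmdp} and the converse part of Theorem \ref{thldp}. Theorems \ref{threct} and \ref{thgauss} are proved in Sections 3.5 and 3.6. Proposition \ref{propW}, which depends only on Lemma \ref{cover}, is proved in Section 3.7.

\subsection{Proof of Lemmas \ref{local} to \ref{cover}}

\subsubsection{Proof of Lemma \ref{local}}
For bounded uniformly continuous $f$, the claim follows from (W2). Such maps are dense in the Bochner space $L^1(\mu)$. Under $\pi_n$, the law of $x$ is $\mu$ and the law of $x'$ is at most $\rho\mu$. Replacing $f$ by $f'$ thus changes the integral by at most $(1+\rho)\|f-f'\|_1$, and the general case follows. $\blacksquare$

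\subsubsection{Proof of Lemma \ref{mart}}
Set
\[
\Phi(x)=\av\E_\QQ\int W_i(x,x')\varphi(p_i(x',y))\,P(dx',dy).
\]
By (W1),
\begin{equation}\label{Phi}
\int\Phi\,d\mu\leq\rho H_n .
\end{equation}
Fix $x$ with $\Phi(x)<\infty$. Write $\tau=\tau_n(x)$, $\zeta(y)=L|\mathbf y|$, $\zeta_i=\zeta(Y_i)$ and $\psi=2\min(\tau\zeta^2,\zeta)$. We claim that
\begin{equation}\label{claim}
L\,\E_\QQ|\hat Z(x)-\bar Z(x)|\leq\tau+\av\E_\QQ\big[W_i(x,X_i)\psi(Y_i)\big].
\end{equation}
If $\tau=1$, then $\psi=2\zeta$ because $\zeta\geq1$, and \eqref{claim} is the triangle inequality.

Let $\tau<1$, and split $L\mathbf Y_i$ according to whether $\zeta_i\leq1/\tau$ or not. The large values contribute at most
\[
\frac2n\sum_{i=1}^n\E_\QQ\big[W_i(x,X_i)\zeta_i\1\{\zeta_i>1/\tau\}\big]
\]
to the left side of \eqref{claim}. The small values give an average of martingale differences. By orthogonality and (W3), its second moment is at most $\tau^2T$, where
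\[
T=\av\E_\QQ\big[W_i(x,X_i)\zeta_i^2\1\{\zeta_i\leq1/\tau\}\big].
\]
Its first moment is then at most $\tau\sqrt T\leq\tau+\tau T$. This proves \eqref{claim}.

By Young's inequality,
\[
p_i\psi\leq\varphi(p_i)+e^\psi-1\leq\varphi(p_i)+2\tau\zeta^2e^{2\zeta}.
\]
Since $\av\int W_i(x,x')\mu(dx')=1$, the right side of \eqref{claim} is at most
\[
\Phi(x)+\tau\Big(1+2\sup_{x'}\int\zeta^2e^{2\zeta}dP_{x'}\Big).
\]
The supremum is finite by (A1). It remains to integrate in $x$, use \eqref{Phi} and divide by $L$. $\blacksquare$

\subsubsection{Proof of Lemma \ref{key}}
We may suppose that $u<1$ and that $A_n=\{G_M(\hat r_n)\leq u\}$ has positive probability. Take $\QQ=\PP[\,\cdot\,|A_n]$.

Fix a sample in $A_n$. Choose, measurably in $x$, a vector $\theta(x)$ attaining the minimum in $\ell_M(x,\hat r_n(x))$, and set
\[
v(x)=\log\ell_M(x,\hat r_n(x))-\Lambda_x(\theta(x)),\qquad\xi(x)=(\theta(x),v(x)).
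\]
As $e^{-M}\leq\ell_M\leq1$, we have $|\xi|\leq R$ for a constant $R$ independent of $n$ and of the sample. Moreover $v(x)\geq-\langle\theta(x),\hat r_n(x)\rangle$. With the notation $\Psi_x(\xi)=\int e^{\langle\xi,\mathbf y\rangle}P_x(dy)$, this gives
\begin{equation}\label{lin}
\langle\xi(x),\hat Z(x)\rangle\geq0,\qquad\int\Psi_x(\xi(x))\mu(dx)=G_M(\hat r_n)\leq u .
\end{equation}

Let $\xi_i(x')=\int W_i(x,x')\xi(x)\mu(dx)$. The entropy inequality $\int f\,dQ_i\leq H(Q_i|P)+\log\int e^fdP$ holds simultaneously for all $f$ with $|f|\leq c(1+|y|)$. It can therefore be applied to $f=\langle\xi_i(x'),\mathbf y\rangle$, although $\xi_i$ depends on the whole sample. By \eqref{lin}, Fubini's theorem and the concavity of the logarithm,
\begin{align}
0&\leq R\|\hat Z-\bar Z\|_1+\av\int\langle\xi_i(x'),\mathbf y\rangle\,Q_i(dx',dy)\nonumber\\
&\leq R\|\hat Z-\bar Z\|_1+\av H(Q_i|P)+\log\Big(\av\int\Psi_{x'}(\xi_i(x'))\mu(dx')\Big).\label{path}
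\end{align}

We now bound the last term. If $w_i(x')>0$, the vector $\bar\xi=\xi_i(x')/w_i(x')$ is an average of values of $\xi$. On bounded sets, $\Psi_{x'}$ is bounded and Lipschitz, uniformly in $x'$. By (W1) and Jensen's inequality,
\begin{align*}
\Psi_{x'}(\xi_i(x'))&\leq w_i(x')\Psi_{x'}(\bar\xi)+c|w_i(x')-1|\\
&\leq\int W_i(x,x')\Psi_{x'}(\xi(x))\mu(dx)+c|w_i(x')-1| .
\end{align*}
The final bound also holds if $w_i(x')=0$, provided $c\geq1$. In view of \eqref{lin}, the argument of the logarithm in \eqref{path} is at most $u+\delta_n$, where
\[
\delta_n=c\beta_n+\int\sup_{|\xi|\leq R}|\Psi_x(\xi)-\Psi_{x'}(\xi)|\,d\pi_n .
\]
The number $\delta_n$ is not random. It tends to $0$ by (B) and by Lemma \ref{local}, applied in the space of continuous functions on the ball of radius $R$.

We replace the logarithm in \eqref{path} by $\log(u+\delta_n)$ and take expectations under $\QQ$. Lemma \ref{mart} yields
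\[
0\leq Rc_L\kappa_n+(1+R\rho/L)H_n+\log(u+\delta_n).
\]
Letting $n\to\infty$ and then $L\to\infty$, we get $\liminf H_n\geq-\log u$. $\blacksquare$

\subsubsection{Proof of Lemma \ref{cover}}
Partition $\R^d$ into cubes of diameter $t_0h$. If $x$ lies in the cube $A$, then $A\subset B(x,t_0h)$. Hence $A$ contributes at most $\sup_{x\in A}G(|x-x'|/h)$ to the integral. This is at most the Lebesgue average over $A$ of $G((|x-x'|/h-t_0)_+)$. Summing over the cubes gives the result. $\blacksquare$

\subsection{Proof of Theorem \ref{thlow}}

The function $\Lambda_x$ is finite everywhere and $\CC$ is the closed convex hull of the support of $P_x$. Therefore $\nabla\Lambda_x$ is a bijection from $\R^q$ onto the interior of $\CC$ \cite[Theorem 9.2]{BN}. In particular, $r(x)=\nabla\Lambda_x(0)$ is an interior point.

Let $U$ be open and $s\in U$. For $0<t<1$ we can write $(1-t)s(x)+tr(x)=\nabla\Lambda_x(\theta(x))$, where $\theta$ is measurable. Replace $\theta(x)$ by $0$ wherever $|\theta(x)|>M$, and let $s'(x)=\nabla\Lambda_x(\theta(x))$ for this new $\theta$. If $t$ is small and then $M$ is large, $s'$ belongs to $U$. Since $\Lambda_x^*$ is convex, nonnegative and zero at $r(x)$, we have $J(s')\leq J(s)$.

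Both $\theta$ and $s'$ are bounded, and $\Lambda_x^*(s'(x))=\langle\theta(x),s'(x)\rangle-\Lambda_x(\theta(x))$. Hence
\[
\frac{dQ}{dP}(x,y)=\exp\big(\langle\theta(x),y-s'(x)\rangle+J(s')\big)
\]
defines a probability $Q\in\mathcal Q$, with $r_Q=s'$ and $H(Q|P)=J(s')$. By consistency, $Q^{\otimes n}[T_n\in U]\to1$. Inequality \eqref{change} then gives
\[
\liminf_{n\to\infty}\frac1n\log\PP[T_n\in U]\geq-J(s')\geq-J(s).\qquad\blacksquare
\]

\subsection{Proof of the direct part of Theorem \ref{thldp} and of Corollary \ref{class}}

\subsubsection{Consistency}
Let $Q\in\mathcal Q$, and let $g$ be the density of its first marginal with respect to $\mu$. Then $g>0$, and $f=g\cdot(r_Q,1)$ is bounded by (A1). Under $\QQ=Q^{\otimes n}$, we have $H_n=H(Q|P)<\infty$ and
\[
\bar Z(x)=\av\int W_i(x,x')f(x')\mu(dx').
\]
Lemma \ref{local} gives $\|\bar Z-f\|_1\to0$. Lemma \ref{mart}, with $L$ arbitrarily large, gives $\E_\QQ\|\hat Z-\bar Z\|_1\to0$. Taking ratios, we find that $\Delta(\hat r_n,r_Q)\to0$ in probability. The lower bound \eqref{lower} now follows from Theorem \ref{thlow}.

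\subsubsection{The upper bound under (B)}
For almost every $x$, the functions $\ell_M(x,\cdot)$ and $e^{-\Lambda_x^*}$ are continuous on $\CC$. If $\CC$ is unbounded, they tend at infinity to $e^{-M}$ and $0$ respectively. As $M\to\infty$, the first decreases to the second. Dini's theorem, applied on $\CC$ or on its one-point compactification, and dominated convergence give
\[
\eta_M=\int\sup_{y\in\CC}\big(\ell_M(x,y)-e^{-\Lambda_x^*(y)}\big)\mu(dx)\longrightarrow0 .
\]
We have $G_M\leq e^{-J}+\eta_M$ on $\Sp$. For any Borel set $F$, Lemma \ref{key} therefore yields
\[
\limsup_{n\to\infty}\frac1n\log\PP[\hat r_n\in F]\leq\log\big(e^{-\inf_FJ}+\eta_M+1/M\big).
\]
We conclude by letting $M\to\infty$. $\blacksquare$

\subsubsection{Proof of Corollary \ref{class}}
Let $A$ be the set of $x$ such that $r(x)\neq1/2$ and the rule differs from the Bayes rule at $x$. Then $L_n-L^*=\int_A|2r-1|\,d\mu$. Define $t>0$ by $\tanh t=\varepsilon$, and let $M\geq2t$. For $x\in A$, the choice $\theta=-2t\,\mathrm{sign}(2r(x)-1)$ satisfies $\theta\hat r_n(x)\geq\theta/2$, so that
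\[
e^{\Lambda_x(\theta)-\theta\hat r_n(x)}\leq\cosh t-|2r(x)-1|\sinh t .
\]
Outside $A$ we use $\ell_M\leq1\leq\cosh t$. On the event $\{L_n-L^*\geq\varepsilon\}$, we obtain
\[
G_M(\hat r_n)\leq\cosh t-\varepsilon\sinh t+e^{-M}=\sqrt{1-\varepsilon^2}+e^{-M}.
\]
The bound follows from Lemma \ref{key}, which does not use (A2), on letting $M\to\infty$.

For the last assertion, take $r\equiv(1+\varepsilon')/2$ with $\varepsilon<\varepsilon'<1$. The set $U=\{s:\mu(s<1/2)>\varepsilon/\varepsilon'\}$ is open, and the excess risk exceeds $\varepsilon$ on $U$. As $U$ contains the constants smaller than $1/2$, we have $\inf_UJ\leq\Lambda_x^*(1/2)=-\frac12\log(1-\varepsilon'^2)$. Apply Theorem \ref{thlow} and let $\varepsilon'$ decrease to $\varepsilon$. $\blacksquare$

\subsection{Proof of Theorem \ref{thmdp} and of the converse part of Theorem \ref{thldp}}

By Lemma \ref{local}, $\av\int\lambda w_i\,d\mu=\int\lambda(x')\,d\pi_n\to\sigma^2$. Consequently,
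\begin{equation}\label{Vn}
V_n=\sigma^2+\av\int\lambda(w_i-1)^2d\mu+o(1),\qquad V_n\leq\rho\sigma^2+o(1).
\end{equation}
In particular, $V_n$ stays away from $0$ and $\infty$. Since $\av\int W_i(x,\cdot)\,d\mu=1$, (W3) forces $\kappa_n\geq n^{-1/2}$. Hence $n\varepsilon_n^2\to\infty$ in part (i).

Set $e=|\hat r_n-r|\wedge1$, $A_n=\{\int e\,d\mu>\varepsilon_n\}$ and
\begin{align*}
\hat N(x)&=\hat g(x)(\hat r_n(x)-r(x)),\\
\bar N(x)&=\av\int W_i(x,x')(y-r(x))\,Q_i(dx',dy).
\end{align*}
Let $N_0$ be the value of $\bar N$ when all the $Q_i$ equal $P$. Then $\|N_0\|_1=b_n$ and $|\hat N-\bar N|\leq c|\hat Z-\bar Z|$.

\subsubsection{The upper bound in (i)}
Take $\QQ=\PP[\,\cdot\,|A_n]$. We must show that $\liminf V_nH_n/\varepsilon_n^2\geq1/2$, so we may work along a subsequence on which $\PP[A_n]>0$ and $H_n=O(\varepsilon_n^2)$. Lemma \ref{mart} then gives $\E_\QQ\|\hat Z-\bar Z\|_1=o(\varepsilon_n)$.

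Fix $0<\delta<1$. We have $e\hat g\leq|\hat N|$ and $e\leq1$. Also $(1-\delta-t)_+\leq(1-t)_+^2/(4\delta)\leq\varphi(t)/(2\delta)$ for $t\geq0$. Therefore
\[
(1-\delta)e\leq|\hat N|+(1-\delta-\hat g)_+\leq|\bar N|+c|\hat Z-\bar Z|+\frac{\varphi(\bar g)}{2\delta}.
\]
By Jensen's inequality, $\E_\QQ\varphi(\bar g(x))\leq\Phi(x)$. Integrating and using \eqref{Phi}, we get
\begin{equation}\label{md1}
(1-\delta)\varepsilon_n\leq\E_\QQ\|\bar N\|_1+o(\varepsilon_n).
\end{equation}

Fix the sample, and let $u=\bar N/|\bar N|$, with $u=0$ where $\bar N=0$. Then $\|\bar N\|_1=\av\int f_i\,dQ_i$, where
\[
f_i(x',y)=\int W_i(x,x')\langle u(x),y-r(x)\rangle\mu(dx).
\]
We have $|f_i|\leq c(1+|y|)$ and $\av\int f_i\,dP=\int\langle u,N_0\rangle d\mu\leq b_n$. Under $P_{x'}$, the variance of $f_i(x',\cdot)$ is at most $\lambda(x')w_i(x')^2$, and the square of its mean is at most $c\int W_i(x,x')|r(x')-r(x)|\mu(dx)$. By Lemma \ref{local},
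\[
\av\int f_i^2\,dP\leq V_n+o(1),
\]
where the $o(1)$ does not depend on $u$. For $0<t\leq1$, Young's inequality and (A1) give
\[
t\int f_i\,dQ_i\leq H(Q_i|P)+t\int f_i\,dP+\frac{t^2}2\int f_i^2\,dP+ct^3 .
\]
Choosing $t=\varepsilon_n/V_n$, we deduce that
\[
\E_\QQ\|\bar N\|_1\leq\frac{V_nH_n}{\varepsilon_n}+\frac{\varepsilon_n}2+o(\varepsilon_n).
\]
Together with \eqref{md1}, this shows that $\liminf V_nH_n/\varepsilon_n^2\geq1/2-\delta$, and $\delta$ is arbitrary.

\subsubsection{The lower bound in (i)}
Now let $u(x)$ be a measurable unit eigenvector of $\Sigma_x$ for the eigenvalue $\lambda(x)$. Fix $\delta>0$, and set $t=(1+\delta)\varepsilon_n/V_n$ and $\theta_i=tw_iu$. Let $\QQ$ be the product of the laws $Q_i$ whose densities with respect to $P$ are $\exp(\langle\theta_i(x),y\rangle-\Lambda_x(\theta_i(x)))$.

Each $Q_i$ has first marginal $\mu$, so $\bar g=1$. By Taylor's formula, the regression function of $Q_i$ is $r+tw_i\lambda u+O(t^2)$, uniformly, and $H_n=t^2V_n/2+O(t^3)$. The function $N_1=\bar N-N_0$ thus satisfies $|N_1|\leq ct$. By Lemma \ref{local} applied to $u$,
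\begin{align*}
\|N_1\|_1\geq\int\langle u,N_1\rangle d\mu&=t\int w_i(x')\lambda(x')\langle u(x),u(x')\rangle\,d\pi_n+O(t^2)\\
&=t(V_n+o(1))=(1+\delta+o(1))\varepsilon_n .
\end{align*}
For large $n$ we have $|N_1|\leq1$, and then
\[
e\geq|N_1|-|\hat N-N_1|-|N_1|\,|\hat g-1| .
\]
This is clear where $e\geq|N_1|$. Elsewhere $e<1$, so that $|\hat N|=e\hat g\leq e+|N_1||\hat g-1|$, and the inequality holds again.

By Lemma \ref{mart} and since $b_n=o(\varepsilon_n)$, the integrals of the last two terms have $\QQ$-expectation $o(\varepsilon_n)$. Hence $\QQ[A_n]\to1$, and \eqref{change} gives
\[
-\log\PP[A_n]\leq(1+o(1))(1+\delta)^2\frac{n\varepsilon_n^2}{2V_n}.
\]
Letting $\delta\to0$ completes the proof of (i).

\subsubsection{Proof of (ii) and (iii)}
For each $\eta>0$ there is $\varepsilon_0>0$ such that
\[
\Big|\frac{V_n}{n\varepsilon^2}\log\PP[\Delta(\hat r_n,r)>\varepsilon]+\frac12\Big|\leq\eta
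\quad\text{whenever }\varepsilon\leq\varepsilon_0\text{ and }\kappa_n+b_n\leq\varepsilon_0\varepsilon .
\]
Otherwise, the choices $\varepsilon_0=1/j$ would produce violating pairs $(n_j,\varepsilon_{n_j})$ with $n_j\to\infty$. After extracting a subsequence and setting $\varepsilon_n=(\kappa_n+b_n)^{1/2}$ for the other $n$, we would contradict (i). For fixed $\varepsilon\leq\varepsilon_0$, the second condition holds for all large $n$. This proves (ii).

The assertions of (iii) on $\mathrm{eff}(\hat r_n)$ follow from \eqref{Vn}, because $w_i$ is bounded and $\lambda>0$ almost everywhere under (A2). Next, let $r_n^\circ$ be a regressogram. By Proposition \ref{propW} and Section 3.3, it satisfies the LDP with rate $J$. For $0<\eta<1$, we thus have
\begin{align*}
\limsup_{n\to\infty}\frac1n\log\PP[\Delta(r_n^\circ,r)>\varepsilon]&\leq-I(\varepsilon),\\
\liminf_{n\to\infty}\frac1n\log\PP[\Delta(r_n^\circ,r)>(1-\eta)\varepsilon]&\geq-I(\varepsilon).
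\end{align*}
For the regressogram, $V_n\to\sigma^2$. Part (ii) therefore gives $I(\varepsilon)\sim\varepsilon^2/(2\sigma^2)$. $\blacksquare$

\subsubsection{Necessity of (B) in Theorem \ref{thldp}}
If (B) fails, then $\limsup V_n>\sigma^2$. By (ii) and (iii), for all small $\varepsilon$,
\[
\limsup_{n\to\infty}\frac1n\log\PP[\Delta(\hat r_n,r)\geq\varepsilon]>-I(\varepsilon).
\]
So \eqref{upper} fails for the closed set $\{s:\Delta(s,r)\geq\varepsilon\}$. $\blacksquare$

\subsection{Proof of Theorem \ref{threct}}

We treat both estimators at once by writing
\begin{equation}\label{both}
k_{n,i}(x,x')=h_{n,i}^{-d}K\Big(\frac{x-x'}{h_{n,i}}\Big),\qquad h_{n,i}=h_n(i/n)^{-a},
\end{equation}
with the convention $a=0$, and hence $\gamma=0$, for the Nadaraya-Watson estimator.

For $\mu$-almost every $x$, with $m=m(x)$, the measures $\mu^h=h^{-m}\mu(x+h\,\cdot)$ converge vaguely, as $h\to0$, to a positive multiple $\nu$ of $\mathcal H^m$ restricted to an $m$-dimensional subspace $\Pi$. For each $\mu_m$, this is the existence of approximate tangent spaces \cite[Theorem 2.83]{AFP}. The other components are negligible at $\mu_m$-almost every point, by Besicovitch's differentiation theorem.

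Fix such an $x$, and set $K_\nu=\int K\,d\nu>0$. We have $\mu^h(B(0,t))\leq ct^m$ for all $h,t>0$. By (K), the integrals $\int K(z-z')\mu^h(dz')$ are therefore bounded and have uniformly small tails, for $h>0$ and $z$ in a bounded set. If $z\in\Pi$, then $K(z-\cdot)$ is continuous $\nu$-almost everywhere and has $\nu$-integral $K_\nu$. It follows that
\begin{equation}\label{flat}
\int K(z_h-z')\mu^h(dz')\to K_\nu\quad\text{whenever }h\to0\text{ and }z_h\to z\in\Pi .
\end{equation}

Let $z_n\to z\in\Pi$. By \eqref{flat} and dominated convergence,
\begin{equation}\label{Dn}
h_n^{d-m}D_n(x+h_nz_n)=\frac1n\sum_{j=1}^n\Big(\frac jn\Big)^{\gamma}\int K\big((j/n)^az_n-z'\big)\mu^{h_{n,j}}(dz')\longrightarrow\frac{K_\nu}{1+\gamma}.
\end{equation}
For $0<u\leq1$ and $i=\lceil un\rceil$, we have
\[
w_{n,i}(x)=\Big(\frac in\Big)^\gamma\int\frac{K(z)}{h_n^{d-m}D_n(x+h_{n,i}z)}\,\mu^{h_{n,i}}(dz).
\]
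Let $R,\eta>0$. By \eqref{Dn} and compactness, there is an open neighbourhood $O$ of $\Pi\cap B(0,R)$ on which the denominator is at most $(1+\eta)K_\nu/(1+\gamma)$ for all large $n$. Moreover, $\liminf_{h\to0}\int_OK\,d\mu^h\geq\int_{B(0,R)}K\,d\nu$. Letting $R\to\infty$ and $\eta\to0$, we obtain
\[
\liminf_{n\to\infty}w_{n,\lceil un\rceil}(x)\geq(1+\gamma(x))u^{\gamma(x)} .
\]
The functions $w_{n,\lceil un\rceil}(x)$ and $(1+\gamma(x))u^{\gamma(x)}$ are both probability densities with respect to $du\,\mu(dx)$. Scheff\'e's argument shows that the first converges to the second in $L^1$. The convergence also holds in $L^2$, by (W1).

This gives the stated limit of $V_n$. It also shows that (B) holds exactly when $\gamma=0$ almost everywhere. Theorem \ref{thldp} now yields both parts. $\blacksquare$

\subsection{Proof of Theorem \ref{thgauss}}

Here the weights do not depend on $i$, and we index them by the bandwidth. Thus $W^h(x,x')=K((x-x')/h)/S_h(x)$, the influence is $w^h$, and $\pi^h=W^h(x,x')\mu(dx)\mu(dx')$. Since $S_h(x)\geq e^{-1/2}\mu(B(x,h))$, Lemma \ref{cover} shows that
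\begin{equation}\label{cov2}
\sup_{h,x'}\int\frac{G(|x-x'|/h)}{S_h(x)}\mu(dx)<\infty
\end{equation}
for every nonincreasing $G\geq0$ such that $G(|z|)$ is integrable on $\R^d$. In particular, $w^h$ is bounded uniformly in $h$. Set
\[
\chi(x,x')=\log\frac{S_h(x')}{S_h(x)},\qquad\Theta(h)=\int(|\chi|\wedge1)\,d\pi^h .
\]

\begin{lem}\label{deg}
Along any sequence of bandwidths, $\|w^h-1\|_1\to0$ if and only if $\Theta(h)\to0$.
\end{lem}

We deduce the theorem from this lemma, and prove the lemma afterwards.

\subsubsection{Proof of (i)}
Let $\mathcal M$ be the space of measures $\nu$ for which $(1+|z|)^{-d-2}\nu(dz)$ is finite, with the topology of weak convergence of these finite measures. By \eqref{cov2},
\[
\sup_h\E\int(1+|z|)^{-d-1}\nu_{X,h}(dz)<\infty .
\]
The sets $\{\nu:\int(1+|z|)^{-d-1}d\nu\leq R\}$ are compact in $\mathcal M$, so the family $(\nu_{X,h})$ is tight in $\mathcal M$. The tangent limits are therefore its subsequential limits in distribution in $\mathcal M$. They satisfy $\int K\,d\nu=1$.

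For $\nu\neq0$ and $t>0$, define
\begin{align*}
F_\nu(z,t)&=\int K\Big(\frac{z-z'}t\Big)\nu(dz'),\\
\Gamma(\nu,t)&=\int\Big(\Big|\log\frac{F_\nu(z,t)}{F_\nu(0,t)}\Big|\wedge1\Big)\frac{K(z/t)}{F_\nu(0,t)}\,\nu(dz).
\end{align*}
Because $K$ is Gaussian, $F$ is positive and jointly continuous in $(\nu,z,t)$. Hence $\Gamma$ is jointly continuous, with values in $[0,1]$. A change of variables gives
\begin{equation}\label{scale}
\E\,\Gamma(\nu_{X,h},t)=\Theta(th).
\end{equation}

By continuity, $\Gamma(\nu,t)=0$ for all rational $t>0$ if and only if $F_\nu(z,t)=F_\nu(0,t)$ for all $t>0$ and all $z$ in the support of $\nu$. Now $F_\nu(z,t)$ is the Laplace transform, at $1/(2t^2)$, of the image of $\nu$ under $z'\mapsto|z-z'|^2$. By uniqueness of Laplace transforms, this condition says exactly that $\nu$ is uniformly distributed.

Suppose that $r_n$ is efficient. Theorem \ref{thldp} and Lemma \ref{deg} give $\Theta(h_n)\to0$. Let $\nu$ be a tangent limit along $h'_j\to0$, and let $t>0$. Since $h_{n+1}/h_n\to1$, there are $n_j\to\infty$ with $h_{n_j}/h'_j\to t$. By \eqref{scale}, $\E\,\Gamma(\nu,t)=\lim\Theta(h_{n_j})=0$. So $\nu$ is almost surely uniformly distributed.

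Conversely, suppose that every tangent limit is almost surely uniformly distributed. Tightness and \eqref{scale} with $t=1$ give $\Theta(h_n)\to0$. Then (B) holds by Lemma \ref{deg}, and $r_n$ is efficient.

\subsubsection{Proof of (ii)}
There are a set $E$ with $\mu(E)>0$ and a constant $c_0$ such that, for $x\in E$, $\mu(B(x,t))\leq c_0t^\alpha$ for all $t>0$ and $\mu(B(x,t))\geq t^\alpha/c_0$ for $t\leq1$. Thus $S_h(x)\asymp h^\alpha$, uniformly over $x\in E$ and $h\leq1$. For such $x$ and $h$, and a suitable $c_1$, the measure $\nu_{x,h}$ belongs to the closed set
\[
\mathcal A=\big\{\nu:\ \nu(|z|\leq t)\geq t^\alpha/c_1\text{ and }\nu(|z|<t)\leq c_1t^\alpha\text{ for all }t\leq1\big\}.
\]
Any tangent limit therefore lies in $\mathcal A$ with probability at least $\mu(E)$. If $r_n$ were efficient, $\mathcal A$ would contain a uniformly distributed measure $\nu$, by (i).

Kirchheim and Preiss \cite{KP} proved that the support of a uniformly distributed measure on $\R^d$ is a real analytic variety. Near one of its points, it is thus a submanifold of some integer dimension $m$. Covering and packing a piece of this submanifold with balls of radius $t$, which all have the same mass, gives $\nu(B(0,t))\asymp t^m$ as $t\to0$. Hence $\alpha=m$, a contradiction. $\blacksquare$

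\subsubsection{Proof of Lemma \ref{deg}}
Since $K$ is symmetric,
\[
1-w^h(x)=\int W^h(x,x')\big(1-e^{-\chi(x,x')}\big)\mu(dx')\leq\int W^h(x,x')(|\chi|\wedge1)\,\mu(dx').
\]
As $\int w^hd\mu=1$, we get $\|w^h-1\|_1=2\int(1-w^h)_+d\mu\leq2\Theta(h)$. This proves one implication.

For the other, we compare $S_h$ with a function that varies slowly at scale $h$. Fix $R\geq1$ and set
\[
T(x)=\int e^{-|x-x'|/(Rh)}\mu(dx'),\qquad f=\log(T/S_h).
\]
We have $f\geq-1/2$, and $\int e^fd\mu$ is bounded uniformly in $h$ by \eqref{cov2}. So $\|f\|_{L^2(\mu)}\leq c_R$, with $c_R$ independent of $h$. The function $\log T$ is Lipschitz with constant $1/(Rh)$, whence
\[
\big|\chi(x,x')-f(x)+f(x')\big|\leq\frac{|x-x'|}{Rh}.
\]
By \eqref{cov2} again, $\int|x-x'|\,d\pi^h\leq ch$. The marginals of $\pi^h$ are $\mu$ and $w^h\mu$. Thus $\chi$ is $\pi^h$-integrable, and
\[
\int\chi\,d\pi^h\leq\int f\,(1-w^h)\,d\mu+\frac cR\leq c_R\|w^h-1\|_{L^2(\mu)}+\frac cR,
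\]
where $c$ does not depend on $R$. On the other hand, exchanging $x$ and $x'$ gives $\int\chi\,d\pi^h=-\int\chi e^{-\chi}d\pi^h$. Therefore
\[
2\int\chi\,d\pi^h=\int\chi(1-e^{-\chi})\,d\pi^h\geq\frac12\int(|\chi|\wedge1)^2d\pi^h\geq\frac12\Theta(h)^2 .
\]
If $w^h\to1$ in $L^1(\mu)$, the convergence also holds in $L^2(\mu)$, since $w^h$ is bounded. It follows that $\limsup\Theta(h)^2\leq4c/R$ for every $R\geq1$, so $\Theta(h)\to0$. $\blacksquare$

\subsection{Proof of Proposition \ref{propW}}

For the kernel estimators we use the notation \eqref{both}. Choose $t_0>0$ with $k(t_0)>0$. We have $h_{n,i}\geq h_n$ for all $i$, and $h_{n,i}\leq2h_n$ for $i\geq n/2$. Hence $D_n(x)\geq ch_n^{-d}\mu(B(x,t_0h_n))$, which is positive $\mu$-almost everywhere. With $\omega=h_n/h_{n,i}\leq1$, this gives
\begin{equation}\label{Wb}
W_{n,i}(x,x')\leq c\,\frac{\omega^d(1+\omega|x-x'|/h_n)^{-d-1}}{\mu(B(x,t_0h_n))}.
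\end{equation}
For $R\geq0$, Lemma \ref{cover} with $G(t)=\omega^d(1+\max(\omega t,R))^{-d-1}$ yields
\[
\int_{\{|x-x'|\geq Rh_{n,i}\}}W_{n,i}(x,x')\mu(dx)\leq\frac c{1+R},
\]
uniformly in $n$, $i$ and $x'$. The case $R=0$ is (W1). For fixed $R$ and $\delta$, the inequality $Rh_{n,i}\leq\delta$ holds for all but $o(n)$ indices $i$, and (W2) follows.

In view of \eqref{Wb}, we can take $\tau_n(x)^2=1\wedge\big(c/[n\mu(B(x,t_0h_n))]\big)$. Lemma \ref{cover}, with $x'=0$ and $G=\1_{[0,R/h_n]}$, gives
\[
\int_{B(0,R)}\tau_n^2\,d\mu\leq\frac cn(1+R/h_n)^d .
\]
So $\kappa_n\leq\mu(|x|>R)+O((nh_n^d)^{-1/2})$ for each $R$. This proves (W3) and the bound on $\kappa_n$.

For the regressogram, let $A_n(x)$ be the cell containing $x$. Then $W_{n,i}(x,x')=\1\{x'\in A_n(x)\}/\mu(A_n(x))$. The influence equals $1$ on the cells of positive mass and $0$ elsewhere, which gives (W1) and (B). Assumption (W2) holds because the diameter of the cells tends to $0$. Finally, with $\tau_n(x)^2=1\wedge[n\mu(A_n(x))]^{-1}$, each cell contributes at most $1/n$ to $\int\tau_n^2d\mu$, and we conclude as above. $\blacksquare$

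\end{document}
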